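\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
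\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cor}{\operatorname{cores}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bsha}{\overline{\sha}{}}

\begin{document}

\title[Finite quotients of plus and minus Selmer groups]{Finite quotients of anticyclotomic\\ plus and minus Selmer groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with $a_p(E)=0$ at an odd prime $p$ of good reduction, and let $K$ be an imaginary quadratic field in which $p$ and the bad primes split. We determine the largest finite quotient of the plus and minus Selmer groups of $E$ over the anticyclotomic $\Zp$-extension of $K$, assumed totally ramified above $p$. This quotient is a cyclic $\Lambda$-module, dual to the capitulation kernel of the signed Shafarevich--Tate groups at every high layer. We deduce necessary and sufficient conditions for the absence of proper $\Lambda$-submodules of finite index, with no assumption on Tamagawa numbers, local norms or Heegner points. We then show that such submodules do occur: we give a non-CM example with $p=5$, and one with $p=3$ where they occur for both signs. The examples satisfy the hypotheses of the non-existence theorem of Hatley--Lei--Vigni as it is stated, so that theorem needs to be corrected.
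\end{abstract}

\maketitle

\section{Introduction}

A recurring question in Iwasawa theory is whether a Selmer group over a $\Zp$-extension can have a proper submodule of finite index over the Iwasawa algebra $\Lambda$. Characteristic ideals do not detect such submodules, but Fitting ideals and congruences modulo $p$ do. For cotorsion Selmer groups they are ruled out under mild conditions; see \cite{Gr}, \cite{HM} and, for anticyclotomic signed Selmer groups, \cite{Shii}.

Over the anticyclotomic $\Zp$-extension of a field satisfying the Heegner hypothesis, the Selmer groups of an elliptic curve are not cotorsion, and those arguments do not apply. At ordinary primes Bertolini \cite{Ber} translated the question into one about universal norms, and answered it under assumptions on Heegner points and relative Shafarevich--Tate groups (see also \cite{NS}). Hatley, Lei and Vigni \cite[Theorem 1.1]{HLV} adapted his method to plus and minus Selmer groups at split supersingular primes. Longo, Ray and Vigni \cite[Theorem A]{LRV} later stated a version that allows inert primes and imposes the assumptions at a single layer. When the basic Heegner point is not divisible by $p$, Matar \cite{Mat} proved, under further hypotheses, that the dual signed Selmer groups are free.

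These results suggest that the auxiliary hypotheses might be superfluous. We show that this is false, and we find the exact condition that has to replace them.

\subsection{Setup and notation}\label{sec:setup}

The setting is that of \cite{HLV}. Let $p$ be an odd prime and $E/\Q$ an elliptic curve of conductor $N$, with good reduction at $p$ and $a_p(E)=0$. Put $T=T_pE$ and $A=E[p^\infty]$. Let $K$ be an imaginary quadratic field in which $p=\p\p^c$ splits, and let $K_\infty=\bigcup_nK_n$ be its anticyclotomic $\Zp$-extension, with Galois group $\Gamma$ and Iwasawa algebra $\Lambda$. We assume that $\p$ and $\p^c$ are totally ramified in $K_\infty$, as is the case if $p\nmid h_K$. Pontryagin duals are denoted by $\vee$, and maximal divisible subgroups by the subscript $\dv$.

For $0\le n\le\infty$ we abbreviate the plus/minus Selmer group $\Sel^\pm_{p^\infty}(E/K_n)$ to $\Sel_n^\pm$ (see Definition \ref{def:sel}). Let $X^\pm=(\Sel_\infty^\pm)^\vee$, let $X^\pm_\fin$ be its maximal finite submodule, and set
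\[
Q^\pm:=(X_\fin^\pm)^\vee .
\]
This is the largest finite quotient of $\Sel^\pm_\infty$. It is zero exactly when $\Sel_\infty^\pm$ has no proper $\Lambda$-submodule of finite index.

We compare $Q^\pm$ with three other objects.
\begin{itemize}
\item The finite groups $\bsha^\pm_n:=\Sel_n^\pm/(\Sel_n^\pm)_\dv$ and their capitulation kernels
\[
\bsha^\pm(K_{n'}/K_n):=\ker\bigl(\bsha_n^\pm\to\bsha_{n'}^\pm\bigr).
\]
\item The universal norms $US^\pm:=\bigcap_n\cor_{K_n/K}(S_n^\pm)$, where $S_n^\pm:=T_p\Sel_n^\pm$. They lie in the usual compact Selmer group $S:=S_0^\pm$ of $E/K$. We write $S^\circ\subset S$ for the subgroup of classes with trivial image in the $p$-part of the component group at every $v\mid N$.
\item The dual $\cH^\pm_\infty$ of the module of plus/minus Heegner points (see Section \ref{sec:heegner}).
\end{itemize}

\subsection{Hypotheses}\label{sec:hyp}

We keep the labels of \cite{HLV}. Only the first hypothesis is assumed throughout.
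\begin{itemize}[leftmargin=2cm]
\item[\textbf{(Heeg)}] All primes dividing $Np$ split in $K$.
\item[\textbf{(Tam)}] The Tamagawa numbers of $E$ are prime to $p$.
\item[\textbf{(Norm)}] \textbf{(Tam)} holds, and the norm maps $E(K_{n,v})\to E(K_v)$ are onto for all $n$ and all $v\nmid p$.
\item[\textbf{(mod $p$)}] \textbf{(Norm)} holds, and $\mathfrak E_n^\pm\neq0$ and $\sha_p^\pm(E,K_{n+1}/K_n)=0$ for all $n$.
\end{itemize}
The two groups in \textbf{(mod $p$)} are recalled in \S\ref{sec:modp}. The second is different from our $\bsha^\pm(K_{n+1}/K_n)$. The main theorem of \cite{HLV} asserts that \textbf{(Heeg)} and \textbf{(mod $p$)} imply $Q^\pm=0$.

\subsection{Main results}

\begin{theorem}\label{thm:A}
Assume only \textbf{\textup{(Heeg)}}, and fix a sign.
\begin{enumerate}
\item For all sufficiently large $n$ and all finite $n'\ge n$,
\[
\bsha^\pm(K_{n'}/K_n)\simeq\bigl(Q^\pm/p^{n'-n}Q^\pm\bigr)^\vee .
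\]
\item The module $US^\pm$ is free of rank one over $\Zp$ and is contained in $S^\circ$. The torsion subgroup of $S^\circ/US^\pm$ is dual to $(Q^\pm)_\Gamma$.
\item The module $\cH_\infty^\pm$ is isomorphic to an ideal $J^\pm$ of finite index in $\Lambda$, and $Q^\pm$ is a quotient of $\Lambda/J^\pm$. In particular $Q^\pm$ is cyclic. If \textbf{\textup{(Tam)}} holds, then $Q^\pm\simeq\Lambda/J^\pm$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
Under \textbf{\textup{(Heeg)}}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sel^\pm_{p^\infty}(E/K_\infty)$ has no proper $\Lambda$-submodule of finite index;
\item $\bsha^\pm(K_{n+1}/K_n)=0$ for infinitely many $n$;
\item $S^\circ/US^\pm$ is torsion-free.
\end{enumerate}
They hold if the basic Heegner point $y_K\in E(K)$ is not in $pS^\circ$. Under \textbf{\textup{(Tam)}}, they hold if and only if $\cH^\pm_\infty$ is free.
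\end{corollary}

Our second theorem shows that these conditions can fail.

\begin{theorem}\label{thm:B}
Consider the following two cases:
\begin{enumerate}
\item $p=5$,\quad $E:2y^2=4x^3+(5x-1)^2$,\quad $N=1216$,\quad $K=\Q(\sqrt{-10479})$;
\item $p=3$,\quad $E:5y^2=x(x^2+9x+16)$,\quad $N=425$,\quad $K=\Q(\sqrt{-4439})$.
\end{enumerate}
In both, $a_p(E)=0$, $p\nmid h_K$, the curve $E$ has no CM, the representation on $E[p]$ is surjective, $\ord_{s=1}L(E/K,s)=1$, and all four hypotheses of \S\ref{sec:hyp} hold.

In case \textup{(a)}, at least one of the groups $\Sel^+_{p^\infty}(E/K_\infty)$ and $\Sel^-_{p^\infty}(E/K_\infty)$ has a proper $\Lambda$-submodule of finite index. In case \textup{(b)}, both do.
\end{theorem}

\begin{remark}
Theorem \ref{thm:B} contradicts \cite[Theorem 1.1]{HLV}, and case (a) also contradicts \cite[Theorem A]{LRV}. (We refer to the arXiv versions of both papers.) With the definitions given there, the conditions on Heegner points and on relative Shafarevich--Tate groups are always satisfied; see Lemma \ref{lem:modp}.

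Both proofs rely on the freeness of $\cH_\infty^\pm$ (\cite[Proposition 4.5]{HLV}, \cite[Proposition 3.2]{LRV}). But the dual of a cyclic module need not be cyclic, and a non-zero ideal of $\Lambda$ need not be free. By Corollary \ref{cor:A}, this freeness is equivalent to the desired conclusion. If the condition on Heegner points is read instead as $y_K\notin pE(K)$, as in the discussion in the introduction of \cite{LRV}, then the conclusion is true and is contained in Corollary \ref{cor:A}.
\end{remark}

\begin{remark}
The use of the Cassels--Tate pairing to relate finite submodules to capitulation is due to Hachimori and Matsuno \cite{HM} in the cotorsion case. Theorem \ref{thm:A}(b) removes \textbf{(Tam)} and \textbf{(Norm)} from the universal norm criterion of \cite[\S6]{Ber} and \cite[Corollary 5.9]{HLV}. For part (c) we represent a Selmer complex \cite{NekSC} by a square matrix, as in \cite{MR}, and use the algebra of \cite{Jan}.

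The main new idea behind Theorem \ref{thm:B} is to compare the two signs (Proposition \ref{prop:twosigns}). The plus and minus local conditions agree over $K$ but differ to first order in the tower, and global reciprocity can then prevent a point from being a universal norm for both. The Selmer classes needed for this come from visibility in the sense of Cremona and Mazur \cite{CM}.
\end{remark}

\subsection{Future directions}

We expect infinitely many examples like those of Theorem \ref{thm:B}, but we do not prove this, and we have no example with $p\ge7$. It would also be interesting to know which ideals occur as $J^\pm$.

\section{Anticyclotomic Iwasawa algebras}

Fix a topological generator $\gamma$ of $\Gamma$ and put $\Gamma_n=\Gal(K_\infty/K_n)$. In $\Lambda$ we use the elements
\[
\omega_n=\gamma^{p^n}-1,\qquad \nu_{n',n}=\omega_{n'}/\omega_n,\qquad \Phi_n=\nu_{n,n-1}.
\]
Complex conjugation identifies each global module below with its twist by $\gamma\mapsto\gamma^{-1}$, so we suppress this twist when taking duals.

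The ring $\Lambda$ is regular local of dimension two. Hence finitely generated reflexive $\Lambda$-modules are free, $\Ext^3_\Lambda$ vanishes, and for finitely generated $Z$ there is a natural isomorphism
\begin{equation}\label{eq:ext}
\Ext^2_\Lambda(Z,\Lambda)\simeq(Z_\fin)^\vee;
\end{equation}
see \cite[\S3]{Jan}.

\section{Selmer groups and control theorems}

\subsection{Plus and minus Selmer groups}

Let $v\mid p$. Since $E(\Qp)[p]=0$ and $\Gamma$ is pro-$p$, we have $E(K_{\infty,v})[p]=0$. Thus $H^1(K_{n,v},E[p^m])$ is identified with $H^1(K_{\infty,v},A)^{\Gamma_n}[p^m]$, and the same holds globally. Under these identifications, corestriction from $K_{n'}$ to $K_n$ is multiplication by $\nu_{n',n}$.

Let $\hat E^\pm(K_{n,v})$ be the group of points $P$ of the formal group over $K_{n,v}$ such that $\Tr_{n/m+1}P$ is defined over $K_{m,v}$ for all $0\le m<n$ with $(-1)^m=\pm1$. Put
\[
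\HH_v^\pm=\bigcup_n\hat E^\pm(K_{n,v})\otimes\Qp/\Zp\subset H^1(K_{\infty,v},A),\qquad \HH^\pm_{n,v}=(\HH_v^\pm)^{\Gamma_n}.
\]

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item $\HH_v^\pm\simeq\Lambda^\vee$.
\item $\HH^\pm_{n,v}[p^m]$ is its own exact annihilator under the local Tate pairing on $H^1(K_{n,v},E[p^m])$.
\item $\HH_v^+\cap\HH_v^-=E(K_v)\otimes\Qp/\Zp=\HH^\pm_{0,v}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) are due to B.~D.~Kim; see \cite[Propositions 3.13 and 3.15]{Kim1}, \cite[Proposition 2.11]{Kim2} and \cite[Proposition 3.2]{HLV}.

By \cite[Theorem 4.5]{IP}, the plus and minus subgroups generate $\hat E(K_{n,v})$. This group is torsion-free, and a point lying in both subgroups has no component at any non-trivial character. So we have an exact sequence
\[
0\to\hat E(K_v)\to\hat E^+(K_{n,v})\oplus\hat E^-(K_{n,v})\to\hat E(K_{n,v})\to0
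\]
of free $\Zp$-modules. Tensoring with $\Qp/\Zp$ and taking the union over $n$ gives the first equality of (c). The second holds because $\HH^\pm_{0,v}\simeq\Qp/\Zp$ by (a).
\end{proof}

Write $H^i_\Sigma$ for cohomology with ramification restricted to the places above $Np\infty$.

\begin{definition}\label{def:sel}
For $0\le n\le\infty$, the group $\Sel^\pm_n$ consists of the classes in $H^1_\Sigma(K_n,A)$ that are trivial at every prime above $N$ and lie in $\HH^\pm_{n,v}$ at each $v\mid p$.
\end{definition}

This is the definition used in \cite{HLV}. By Proposition \ref{prop:local}(c), $\Sel_0^\pm=\Sel_{p^\infty}(E/K)$.

\subsection{Control}

The primes dividing $N$ split in $K$, so they are finitely decomposed in $K_\infty$ \cite{Br}. For a prime $w\mid N$ of $K_\infty$ put
\[
B_w=E(K_{\infty,w})[p^\infty],\qquad \bar B_w=B_w/(B_w)_\dv,\qquad C_{n,w}=H^1(K_{\infty,w}/K_{n,w},B_w).
\]

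\begin{lemma}\label{lem:control}
The groups $C_{n,w}$ are finite, and there is an exact sequence
\[
0\to\Sel_n^\pm\to(\Sel_\infty^\pm)^{\Gamma_n}\to\bigoplus_{w\mid N}C_{n,w}.
\]
For large $n$ and all finite $n'\ge n$, corestriction $C_{n',w}\to C_{n,w}$ is an isomorphism. If \textbf{\textup{(Tam)}} holds, then all $\bar B_w$ and all $C_{n,w}$ vanish.
\end{lemma}

\begin{proof}
The sequence follows from the definitions and inflation--restriction. Since $E(K_{n,w})[p^\infty]$ is finite, $(B_w)_\dv$ has trivial coinvariants under $\Gal(K_{\infty,w}/K_{n,w})$. So $C_{n,w}$ is isomorphic to the group of coinvariants of the finite group $\bar B_w$, and has order $\#\bar B_w$ for large $n$. Corestriction is surjective because $\Zp$ has cohomological dimension one, so it is eventually bijective.

The order of $C_{0,w}$ is the $p$-part of the Tamagawa number \cite[Lemma 3.3 and the remarks after it]{Gr}. If it is $1$, then $\bar B_w=0$ by Nakayama's lemma.
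\end{proof}

\section{Plus and minus Heegner points}\label{sec:heegner}

\subsection{The Heegner module}

Let $z_n\in E(K_n)$ be the traces of a compatible family of Heegner points of conductor $p^{n+1}$. Put $u=\#\mathcal O_K^\times/2$, which is prime to $p$. By \cite[\S3.1]{PR},
\begin{equation}\label{eq:trace}
\Tr_{n+2/n+1}z_{n+2}=-z_n,\qquad uz_0=-2y_K,\qquad u\Tr_{1/0}z_1=(1-p)y_K
\end{equation}
in $E(K_\infty)\otimes\Zp$. Let $\cE^\pm_\infty\subset\Sel_\infty^\pm$ be the union of the images of $\Lambda z_n\otimes\Qp/\Zp$ over all $n$ with $(-1)^n=\pm1$, and let $\cH^\pm_\infty=(\cE_\infty^\pm)^\vee$. Since $\Tr_{n+2/n}z_{n+2}=-pz_n$, the classes $z_n\otimes p^{-n}$ already generate $\cE_\infty^\pm$. So this is the module defined in \cite[\S4.2]{HLV}.

Apart from the assertion about $y_K$, the next two propositions are proved in \cite{LV} under additional hypotheses. We need them in general.

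\begin{proposition}\label{prop:rank}
The $\Lambda$-module $X^\pm$ has rank one.
\end{proposition}

\begin{proof}
Let $\chi$ be a character of $\Gamma$ of order $p^n$. For large $n$, the $\chi$-component of $z_n$ is non-zero, by Cornut and Vatsal \cite{Co,CV}. By \textbf{(Heeg)}, $E$ does not have CM by $K$. Hence \cite[Theorem 3.2]{NekES} shows that the $\chi$-part of $V_p\Sel_{p^\infty}(E/K_n)\otimes\bar\Q_p$ is one-dimensional.

Suppose also that $(-1)^n=\pm1$. The definition of $\hat E^\pm(K_{n,v})$ then imposes no condition on the $\chi$-component. So the $\chi$-part of $V_p\HH^\pm_{n,v}$ contains that of $\hat E(K_{n,v})\otimes\Qp$, and both are lines. The signed and classical Selmer groups therefore have the same $\chi$-part. By Lemma \ref{lem:control}, $X^\pm/\Phi_nX^\pm$ has rank one over $\Lambda/\Phi_n$ for infinitely many $n$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:heegner}
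We have $\cH^\pm_\infty=X^\pm/X^\pm_\tor$ and $y_K\in US^\pm$.
\end{proposition}

\begin{proof}
Let $n$ run through the integers with $(-1)^n=\pm1$. Put $\omega_n^\pm=\omega_0\prod\Phi_k$, the product being over $1\le k\le n$ with $k\equiv n \pmod 2$. By \eqref{eq:trace}, $\omega_n^\pm z_n=0$. Form
\[
D=\varinjlim_n(\Lambda/\omega_n^\pm)\otimes\Qp/\Zp,
\]
with transition maps given by multiplication by $-\Phi_{n+2}$. The maps $1\mapsto z_n$ define a surjection $D\to\cE_\infty^\pm$.

Each $\Hom(\Lambda/\omega_n^\pm,\Zp)$ is free of rank one over $\Lambda/\omega_n^\pm$. The dual transition maps are onto, because $\Lambda/\Phi_{n+2}$ is $\Zp$-free. Hence $D^\vee\simeq\Lambda$, and $\cH_\infty^\pm$ embeds in $\Lambda$. It is non-zero because $z_n$ has infinite order for large $n$. A non-zero torsion-free quotient of the rank one module $X^\pm$ must be $X^\pm/X^\pm_\tor$.

For every $m$, the divisible group $D[\omega_m]$ maps into $\Sel_m^\pm$ by Lemma \ref{lem:control}, and $\nu_{m,0}$ maps $T_p(D[\omega_m])$ onto $T_p(D[\omega_0])$. So $US^\pm$ contains the image of $T_p(D[\omega_0])$. This image is $\Zp z_0$ for the plus sign and $\Zp\Tr_{1/0}z_1$ for the minus sign. Both equal $\Zp y_K$ by \eqref{eq:trace}.
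\end{proof}

\subsection{The hypothesis (mod $p$)}\label{sec:modp}

Let $\HH^\pm_\infty\subset\Sel^\pm_\infty$ be the union of the images of $E^\pm(K_n)\otimes\Qp/\Zp$, where $E^\pm(K_n)$ is defined by the same trace conditions as in the local case. In \cite[\S4.2 and \S5.3]{HLV} one sets
\[
\mathfrak E_n^\pm=(\cE_\infty^\pm)^{\Gamma_n}[p],\qquad \sha_p^\pm(E/K_n)=\Sel_n^\pm[p]\big/(\HH_\infty^\pm)^{\Gamma_n}[p],
\]
and $\sha_p^\pm(E,K_{n+1}/K_n)$ is the kernel of $\sha_p^\pm(E/K_n)\to\sha_p^\pm(E/K_{n+1})$. The definitions in \cite{LRV} are the same, except that the Shafarevich--Tate groups are formed with $p^\infty$ in place of $p$. The following proof applies to those as well.

\begin{lemma}\label{lem:modp}
Hypothesis \textbf{\textup{(Tam)}} implies \textbf{\textup{(Norm)}} and \textbf{\textup{(mod $p$)}}.
\end{lemma}

\begin{proof}
For $v\nmid p$ the extension $K_{n,v}/K_v$ is unramified, so the norm is onto $E^0(K_v)$. Its cokernel on $E(K_v)$ is thus a $p$-group of order dividing the Tamagawa number. This gives \textbf{(Norm)}.

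The discrete $p$-primary $\Gamma$-module $\cE_\infty^\pm$ is non-zero, so it has a non-zero invariant element killed by $p$. Thus $\mathfrak E_n^\pm\ne0$. Finally, an element of $\Sel_n^\pm[p]$ that lies in $(\HH^\pm_\infty)^{\Gamma_{n+1}}$ is $\Gamma_n$-invariant, so it already lies in $(\HH^\pm_\infty)^{\Gamma_n}$.
\end{proof}

\section{On the largest finite quotient}

In this section we fix a sign and drop it from the notation.

\subsection{Capitulation}

The local conditions defining $\Sel_n$ are divisible and self-dual, by Proposition \ref{prop:local}. For such conditions, Flach's generalized Cassels--Tate pairing \cite[Theorem 1]{Fl} is a perfect Galois-invariant pairing $\bsha_n\times\bsha_n\to\Qp/\Zp$. Restriction and corestriction are adjoint for these pairings (see \cite[\S4]{MS}).

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(a)}]
Write $\nu=\nu_{n',n}$. The group $\nu\Sel_{n'}$ contains $p^{n'-n}\Sel_n$, hence contains $(\Sel_n)_\dv$. By adjointness,
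\begin{equation}\label{eq:flach}
\bsha(K_{n'}/K_n)^\vee\simeq\Sel_n/\nu\Sel_{n'}.
\end{equation}
Take $n$ so large that the following hold:
\begin{itemize}
\item $\Gamma_n$ acts trivially on $Q$, and $\Sel_n\to Q$ is onto;
\item no $\Phi_k$ with $k>n$ divides the characteristic ideal of $X_\tor$;
\item the corestrictions $C_{n',w}\to C_{n,w}$ are bijective for all $n'\geq n$.
\end{itemize}

By the second condition $\nu$ is injective on $X/X_\fin$, so it is surjective on the kernel of $\Sel_\infty\to Q$. Therefore
\[
\Sel_\infty/\nu\Sel_\infty=Q/\nu Q=Q/p^{n'-n}Q,
\]
and $\Sel_n$ maps onto this group. By \eqref{eq:flach}, it remains to show that $\Sel_n\cap\nu\Sel_\infty=\nu\Sel_{n'}$.

Let $x\in\Sel_\infty$ with $\nu x\in\Sel_n$. Then $\omega_{n'}x=\omega_n\nu x=0$, so $x$ has an image $x_w\in C_{n',w}$ for each $w\mid N$. The corestriction of $x_w$ is the image of $\nu x$ in $C_{n,w}$, which is zero. (We may assume that the primes above $N$ do not split in $K_\infty/K_n$.) By the third condition $x_w=0$, and so $x\in\Sel_{n'}$.
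\end{proof}

\subsection{A square presentation}

Let $\TT=\varprojlim_n\operatorname{Ind}_{K_n}^KT$, a free $\Lambda$-module of rank two. By Shapiro's lemma, $\TT/\omega_n$ computes the cohomology of $T$ over $K_n$, and $\TT\otimes_\Lambda\Lambda^\vee$ computes that of $A$ over $K_\infty$.

\begin{proposition}\label{prop:matrix}
There is a map $M:\Lambda^d\to\Lambda^d$, with cokernel $Y$, that has the following properties.
\begin{enumerate}
\item $\ker(M\bmod\omega_n)=S_n$, and the natural maps between these kernels are the corestrictions.
\item $\ker(M\otimes\Lambda^\vee)$ contains $\Sel_\infty$, with $\Lambda$-cotorsion quotient.
\item Localization gives an exact sequence
\[
0\to X\to Y\to\bigoplus_{v\mid N}H^2(K_v,\TT)\to0,
\]
whose last term is $\bigoplus_{w\mid N}B_w^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\mid p$ we have $H^0(K_v,E[p])=H^2(K_v,E[p])=0$. So the perfect complex $R\Gamma(K_v,\TT)$ is represented by the module $H^1(K_v,\TT)$, free of rank two, in degree one. Put $\cL_v=\varprojlim_{m,n}\HH_{n,v}[p^m]$. By Proposition \ref{prop:local}(a), $\cL_v$ is free of rank one, with
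\[
\cL_v/(\omega_n,p^m)=\HH_{n,v}[p^m],\qquad \cL_v\otimes\Lambda^\vee=\HH_v.
\]
Taking $n=0$ and $m=1$ shows that it is a direct summand of $H^1(K_v,\TT)$. Consider the Selmer complex
\[
C=\operatorname{Cone}\Bigl(R\Gamma_\Sigma(K,\TT)\to\bigoplus_{v\mid p}\bigl(H^1(K_v,\TT)/\cL_v\bigr)[-1]\Bigr)[-1],
\]
which has no local condition at the primes dividing $N$.

The complex $C$ is perfect, and its formation commutes with change of coefficients \cite[Chapters 3, 4 and 8]{NekSC}. Since $E(K)[p]=0$, the cohomology of $C\otimes^{\mathbf L}\F_p$ lies in degrees one and two. Its Euler characteristic is $-2+1+1=0$ by Tate's formula. So $C$ is represented by a map $M:\Lambda^d\to\Lambda^d$ in degrees one and two.

The kernel of $M\bmod\omega_n$ is the group of classes in $H^1_\Sigma(K_n,T)$ that lie in $T_p\HH_{n,v}$ for $v\mid p$. This is $S_n$, because $H^1(K_{n,w},A)$ is finite for $w\nmid p$. In the same way, $\ker(M\otimes\Lambda^\vee)$ is obtained from $\Sel_\infty$ by omitting the conditions at the finitely many $w\mid N$. The groups $H^1(K_{\infty,w},A)$ have finite $\Zp$-corank, so (b) follows.

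By global duality \cite[Theorem 6.3.4]{NekSC} and Proposition \ref{prop:local}(b), $Y^\vee$ is $H^1$ of the Selmer complex of $A$ over $K_\infty$ with local conditions $\HH_v$ above $p$ and the zero complex above $N$. The long exact sequence of that complex gives
\[
0\to\bigoplus_{w\mid N}B_w\to Y^\vee\to\Sel_\infty\to0,
\]
and (c) is its dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(c)}]
By Propositions \ref{prop:rank} and \ref{prop:matrix}(c), $Y$ has rank one. So $\ker M$ is reflexive of rank one, hence free. Let $e=(e_1,\dots,e_d)$ be a generator. The $e_i$ have no common factor, because $\Lambda^d/\ker M$ is torsion-free. Thus the ideal $J$ that they generate has finite index.

The row vector $e^t$ induces a surjection from $\coker(M^t)$ onto $J$. By rank, its kernel is the torsion submodule. Now $\coker(M^t)$ is the dual of $\ker(M\otimes\Lambda^\vee)$. So Propositions \ref{prop:matrix}(b) and \ref{prop:heegner} give $J\simeq X/X_\tor=\cH_\infty$.

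The free resolution
\[
0\to\Lambda\xrightarrow{\ e\ }\Lambda^d\xrightarrow{\ M\ }\Lambda^d\to Y\to0
\]
shows that $\Ext^2_\Lambda(Y,\Lambda)=\Lambda/J$. Applying $\Ext^2_\Lambda(-,\Lambda)$ to Proposition \ref{prop:matrix}(c) and using \eqref{eq:ext}, we obtain an exact sequence
\[
\bigoplus_{w\mid N}\bar B_w\to\Lambda/J\to Q\to0.
\]
Under \textbf{(Tam)} the first term is zero, by Lemma \ref{lem:control}.
\end{proof}

\subsection{Universal norms}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(b)}]
By Proposition \ref{prop:matrix}(a), $\ker M=\varprojlim S_n$. By compactness its image in $S$ is $US$. The snake lemma for multiplication by $\omega_0$ gives
\[
0\to\ker M/\omega_0\ker M\to S\xrightarrow{\ \partial\ }Y[\omega_0]\to0.
\]
Since $\ker M\simeq\Lambda$, we get $US\simeq\Zp$.

For $v\mid N$, the composite of $\partial$ with $Y\to H^2(K_v,\TT)$ is localization followed by the local connecting map $H^1(K_v,T)\to H^2(K_v,\TT)$. The kernel of the latter is the group of local universal norms in $H^1(K_v,T)=E(K_v)\hat\otimes\Zp$. In the unramified $\Zp$-extension the norm is surjective on $E^0$, and is eventually zero on the $p$-part of the component group. So this kernel is $E^0(K_v)\hat\otimes\Zp$.

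By Proposition \ref{prop:matrix}(c), it follows that $S^\circ=\partial^{-1}(X[\omega_0])$. Hence $US\subset S^\circ$ and $S^\circ/US\simeq X[\omega_0]$. The torsion subgroup of $X[\omega_0]$ is $X_\fin[\omega_0]=(Q_\Gamma)^\vee$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
By Nakayama's lemma, the conditions $Q=0$, $Q/pQ=0$ and $Q_\Gamma=0$ are equivalent. So (i)--(iii) are equivalent by parts (a) and (b) of Theorem \ref{thm:A}. The module $S^\circ$ is $\Zp$-free, and $US\simeq\Zp$ contains $y_K$. Thus $y_K\notin pS^\circ$ implies (iii). The last assertion follows from part (c), since an ideal of finite index in $\Lambda$ is free only if it is $\Lambda$.
\end{proof}

\section{An application: two counterexamples}

\subsection{Comparison of the two signs}

Suppose that \textbf{(Tam)} holds and that $\Sel_{p^\infty}(E/K)$ has corank one. Then $S^\circ=S\simeq\Zp$, so Corollary \ref{cor:A} says that $Q^\pm=0$ if and only if $US^\pm=S$. Let $\delta_E$ be the Kummer map modulo $p$. Reducing modulo $p$, we find that
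\begin{equation}\label{eq:norm}
Q^\pm=0\quad\Longrightarrow\quad\delta_E\bigl(E(K)\bigr)\subset\cor_{K_1/K}\bigl(\Sel_1^\pm[p]\bigr).
\end{equation}

\begin{proposition}\label{prop:twosigns}
Assume that \textbf{\textup{(Tam)}} holds and that $\Sel_{p^\infty}(E/K)$ has corank one. Suppose that some $P\in E(K)$ is not divisible by $p$ in $E(K_\p)$, and that the localization map
\[
\Sel_p(E/K)\to E(K_\p)/p\oplus E(K_{\p^c})/p
\]
is onto. Then $Q^+\ne0$ or $Q^-\ne0$.
\end{proposition}

\begin{proof}
Suppose that both vanish. Since $\nu_{1,0}\equiv\omega_0^{p-1}\pmod p$, \eqref{eq:norm} provides classes $x^\pm\in\Sel_\infty^\pm[p]$ with
\[
\omega_0x^+=\omega_0x^-=\delta_E(P).
\]
The difference $z=x^+-x^-$ is $\Gamma$-invariant, so it lies in $H^1_\Sigma(K,E[p])$. For $v\mid N$, its image in $H^1(K_v,A)$ lies in $C_{0,w}=0$. Hence $z_v\in E(K_v)/p$ for all $v\nmid p$.

Global reciprocity now gives $\sum_{v\mid p}\langle z_v,s_v\rangle_v=0$ for every $s\in\Sel_p(E/K)$. By the surjectivity assumption, $z_\p$ annihilates $E(K_\p)/p$, so it belongs to $E(K_\p)/p$. It follows that $x^+_\p=x^-_\p+z_\p$ lies in $\HH^+_\p\cap\HH^-_\p$. By Proposition \ref{prop:local}(c), it is killed by $\omega_0$. Thus $\delta_E(P)$ is trivial at $\p$, which is a contradiction.
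\end{proof}

\subsection{$p$-congruent elliptic curves}

The following standard lemma supplies Selmer classes; compare \cite{CM} and \cite{GP}.

\begin{lemma}\label{lem:visible}
Assume \textbf{\textup{(Tam)}}. Let $F/\Q$ be an elliptic curve with good reduction at $p$, and fix an isomorphism $F[p]\simeq E[p]$ of $G_\Q$-modules. If $R\in F(K)$ has order prime to $p$ in every component group of $F/K$, then $\delta_F(R)\in\Sel_p(E/K)$.
\end{lemma}

\begin{proof}
For $v\nmid p$, the point $R$ is divisible by $p$ over $K_v^\ur$, so its class is unramified. The image of this class in $H^1(K_v,E)$ lies in $H^1(K_v^\ur/K_v,E(K_v^\ur))$. The order of that group is the Tamagawa number of $E$, so the image is zero.

For $v\mid p$, each Kummer image is the flat $H^1$ of the corresponding $p$-torsion group scheme over $\Zp$. Since $p>2$, the isomorphism of generic fibres extends to these group schemes \cite{Ray}. So the two Kummer images agree.
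\end{proof}

We use the following curves, listed with their minimal discriminants.
\[
\begin{array}{c|l|l}
 &\text{case (a): }p=5,\ d=2&\text{case (b): }p=3,\ d=5\\ \hline
E_0& y^2+5xy-y=x^3 & y^2+xy=x^3+2x^2+x\\
\Delta(E_0)&-2^3\cdot19&17\\ \hline
F_0& y^2+xy=x^3-17x^2-2x & y^2+y=x^3+7x+1\\
\Delta(F_0)&2^2\cdot3^5\cdot19&-11^3\cdot17
\end{array}
\]
All four are semistable and have $a_p=0$, so their mod $p$ representations are irreducible. The curve $E$ of Theorem \ref{thm:B} is the quadratic twist of $E_0$ by $d$. Let $F$ be the twist of $F_0$ by $d$.

\begin{lemma}
In both cases $E[p]\simeq F[p]$.
\end{lemma}

\begin{proof}
In case (a), the discriminant shows that $F_0[5]$ is unramified at $3$ and ramified at $2$ and $19$. By Ribet's level-lowering theorem \cite{Rib}, it arises from a weight two newform of level $38$. There are two such newforms, 38a and 38b \cite{Cre}. The class 38b contains a curve with a rational point of order $5$, so it is reducible modulo $5$. Hence both $F_0[5]$ and $E_0[5]$ arise from 38a.

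In case (b), $F_0[3]$ is unramified at $11$. So it arises from the unique newform of level $17$, which is that of $E_0$. In each case we conclude by twisting by $d$.
\end{proof}

The curve $E$ has reduction of type $\mathrm I_m^*$ at $d$, for some $m\ge0$, and of type $\mathrm I_1$ at its other bad prime. So its geometric component groups are $2$-groups, and \textbf{(Tam)} holds. The multiplicative prime excludes CM and provides a transvection in the image of Galois on $E[p]$. This image is irreducible with surjective determinant, so it is $\mathrm{GL}_2(\F_p)$.

The integer $-10479=-3\cdot7\cdot499$ is congruent to $1,1,9$ modulo $8,5,19$. The integer $-4439=-23\cdot193$ is congruent to $1,1,7^2$ modulo $3,5,17$. Thus \textbf{(Heeg)} holds. Counting reduced binary quadratic forms gives the class numbers
\begin{equation}\label{eq:h}
h(-10479)=96,\quad h(-4439)=76,\quad h(-83832)=56,\quad h(-22195)=36.
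\end{equation}
The first two show that $p\nmid h_K$. Lemma \ref{lem:modp} now gives \textbf{(Norm)} and \textbf{(mod $p$)}.

\subsection{Analytic ranks}

\begin{proposition}\label{prop:anrank}
In both cases $\ord_{s=1}L(E/K,s)=1$. Hence $\Sel_{p^\infty}(E/K)$ has corank one.
\end{proposition}

\begin{proof}
The twist $E^K$ of $E$ by $K$ is the twist of $E_0$ by the imaginary quadratic field $K'$ of discriminant $-83832$ in case (a), and $-22195$ in case (b). We first show that $L(E_0/K',1)\neq0$.

Let $\ell=19$ in case (a) and $\ell=17$ in case (b). Let $\phi$ be the Jacquet--Langlands transfer of $E_0$ to the definite quaternion algebra of discriminant $\ell$. It is a function on the class set of an Eichler order of level $2$ in case (a), and of level $1$ in case (b). The prime $\ell$ is inert in $K'$, and in case (a) the prime $2$ is ramified in $K'$. So Gross points for $\mathcal O_{K'}$ exist. By Waldspurger's theorem \cite[Th\'eor\`eme 2]{Wa} (see also \cite{Gro}), $L(E_0/K',1)\ne0$ if the sum of $\phi$ over a $\operatorname{Pic}(\mathcal O_{K'})$-orbit of Gross points is non-zero.

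\emph{Case} (a). We use an Eisenstein congruence, an idea that goes back to Mazur \cite{Maz}. The class set consists of the $2$-isogenies between supersingular curves in characteristic $19$. The supersingular $j$-invariants are $1728$ and $-3375$, and there are five classes:
\begin{itemize}
\item the endomorphism $1+i$ at $1728$;
\item an isogeny $1728\to-3375$, which accounts for two subgroups of order two;
\item the dual of that isogeny;
\item the two mutually dual endomorphisms $(1\pm\sqrt{-7})/2$ at $-3375$.
\end{itemize}
A new form sums to zero over the three subgroups of order two of each curve. The new forms invariant under duality are therefore the multiples of $(4,-2,-2,1,1)$, which is thus a Hecke eigenform. It is congruent to $1$ modulo $3$, so its eigenvalue at $5$ is divisible by $3$. This excludes 38b, which has $a_5=-4$. So we may take it as $\phi$. By \eqref{eq:h}, the sum over an orbit is congruent to $56$ modulo $3$, and is non-zero.

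\emph{Case} (b). The supersingular $j$-invariants in characteristic $17$ are $0$ and $8$, and we may take $\phi(0)=-3$ and $\phi(8)=1$. By \cite[\S12]{Gro}, the number of points of an orbit lying over $j=0$ is $r/6$, where $r$ is the number of representations of $22195$ by
\[
3x^2+23y^2+23z^2+2xy+2xz-22yz.
\]
With $a=3x+y+z$, the equation becomes $a^2+68(y^2-yz+z^2)=66585$. So $a$ is odd and $a\equiv\pm8\pmod{17}$, which leaves fifteen values of $|a|$. Solutions occur only for $|a|=77,179,229$, with $y^2-yz+z^2=892,508,208$. Each of these contributes $12$, so $r=36$. By \eqref{eq:h}, the sum over an orbit is $30-3\cdot6=12\ne0$.

In both cases, then, $L(E^K,1)\ne0$. By \textbf{(Heeg)}, the root number of $E/\Q$ is $-1$. Cremona's tables \cite{Cre} show that every curve of conductor less than $5077$ has analytic rank at most two. So $E/\Q$ has analytic rank one. The last assertion is the theorem of Gross--Zagier and Kolyvagin.
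\end{proof}

\subsection{The example with $p=5$}

\begin{proof}[Proof of Theorem \ref{thm:B} in case \textup{(a)}]
The curve $F$ has the equation $2y^2=x(x^2-67x-32)$. Consider the points
\[
P=(-1,4)\in E(\Q),\qquad R=\bigl(21,\sqrt{-10479}\bigr)\in F(K).
\]
The component groups of $F$ above $2$ and $19$ are $2$-groups. Above $3$ the node of the reduction is at $x=2$, while $R$ reduces to $(0,0)$. So $\delta_F(R)\in\Sel_5(E/K)$ by Lemma \ref{lem:visible}.

We claim that neither point is divisible by $5$ over $K_\p=\Q_5$. Suppose that the division polynomial $\psi_3$ has valuation exactly one at a $5$-integral point. Then three times that point generates the formal group over $\Z_5$. The formal group has index $6$, so the point is not divisible by $5$.

For $E$ we have $\psi_3=3x^4+25x^3-15x^2+3x$ and $\psi_3(-1)=-40$. For $F$ we have $\psi_3=3x^4-268x^3-192x^2-1024$. The translate of $R$ by the $2$-torsion point $(0,0)$ has abscissa $-32/21\equiv8\pmod{25}$, and $\psi_3(8)=-2^{10}\cdot3^3\cdot5$. This proves the claim.

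Identify both $K_\p$ and $K_{\p^c}$ with $\Q_5$. Since $P^c=P$ and $R^c=-R$, the classes $\delta_E(P)$ and $\delta_F(R)$ localize to vectors $(a,a)$ and $(b,-b)$ with $a,b\neq0$. These span the plane $E(K_\p)/5\oplus E(K_{\p^c})/5$. Propositions \ref{prop:anrank} and \ref{prop:twosigns} complete the proof.
\end{proof}

\subsection{The example with $p=3$}

To treat both signs we compute an anticyclotomic height modulo $3$, in the spirit of Mazur and Tate \cite{MT}. One of the two points will be locally divisible by $3$ above $3$, which makes the height independent of the sign.

Write $K=\Q(\theta)$ with $\theta^2+\theta+1110=0$, and put $\p=(3,\theta)$ and $\q=(2,\theta)$. In $K_\p=\Q_3$ we have $\theta\equiv6\pmod9$. We use the model and points
\[
F:y^2+y=x^3+175x+156,\qquad P'=(0,12),\qquad R=(-6,\theta).
\]
Note that $R^c=-R$. The point $R$ has non-singular reduction everywhere, since $2\theta+1=\sqrt{-4439}$ is a unit above $5$, $11$ and $17$. The point $P'$ has non-singular reduction away from $5$, where the component group is a $2$-group. By Lemma \ref{lem:visible}, the classes
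\[
\kappa=\delta_F(P'),\qquad s=\delta_F(2R)
\]
lie in $\Sel_3(E/K)$, and $\kappa$ lies in $\Sel_3(E/\Q)$.

By \cite{GJPST}, the $3$-part of the Birch--Swinnerton-Dyer formula holds for every non-CM curve of conductor at most $1000$ and rank at most one whose $3$-torsion is irreducible and whose Tamagawa numbers are prime to $3$. With the tables \cite{Cre}, this gives $\sha(E/\Q)[3]=0$. Hence $\kappa\in\delta_E(E(\Q))$. By \eqref{eq:norm}, it suffices to prove that
\begin{equation}\label{eq:goal}
\kappa\notin\cor_{K_1/K}\bigl(\Sel_1^\pm[3]\bigr)\quad\text{for either sign.}
\end{equation}

Suppose that $P'=3P_1$ over some extension of $K$. Choose a function $f$ with divisor $(P')+2(O)-3(P_1)$, and put $t=f(R)/f(-R)$. This is defined and non-zero, because $P'\ne\pm R,\pm3R$.

\begin{lemma}\label{lem:t}
\leavevmode
\begin{enumerate}
\item For $v\nmid3$, a point $P_1$ exists over $K_v^\ur$. Modulo $3$, the integer $\ord_v(t)$ is $1$ for $v=\q$, is $-1$ for $v=\q^c$, and is $0$ otherwise.
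\item A point $P_1$ exists over $\Q_3$. Modulo cubes, $t$ equals $12$ in $K_\p$ and $12^{-1}$ in $K_{\p^c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point exists because the order of $P'$ in the component group is prime to $3$. The smooth locus of the Weierstrass model is regular with irreducible special fibre, and it contains the sections $\pm R$. On this locus, the divisor of $f$ is the closure of its generic divisor plus a multiple of the special fibre. Therefore
\[
\ord_v(t)\equiv\bigl((P')-(O)\bigr)\cdot_v\bigl((R)-(-R)\bigr)\pmod 3,
\]
where $\cdot_v$ is the intersection number at $v$. The sections $\pm R$ do not meet $O$. The section $R$ meets $P'$ along the ideal $(6,\theta-12)=\q\p$, and $-R$ meets it along $\q^c\p^c$.

(b) Put $Y=2y+1$, so that $Y^2=4x^3+700x+625$. We look for $a,b,\eta\in\Z_3$ with
\begin{equation}\label{eq:parabola}
(25+bx+ax^2)^2-(4x^3+700x+625)=a^2x(x-3\eta)^3.
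\end{equation}
This amounts to the equations
\[
50b-700=-27a^2\eta^3,\qquad b^2+50a=27a^2\eta^2,\qquad 2ab-4=-9a^2\eta.
\]
The first two determine $a$ and $b$ as restricted power series in $\eta$, with $b\equiv14$ and $a\equiv-98/25$ modulo $27$. After division by $9$, the third reduces modulo $3$ to $\eta\equiv316/25$. So Hensel's lemma gives a solution, and it has $a\equiv4\pmod9$.

By \eqref{eq:parabola}, the function $g=Y+25+bx+ax^2$ has divisor $(-P')+3(P_1)-4(O)$ for a point $P_1\in F(\Q_3)$. Thus $P'=3P_1$, and we may take $f=x/g$.

Put $c=25-6b+36a$ and $\rho=2\theta+1\in K_\p$. Both are congruent to $4$ modulo $9$, so $c+\rho$ is a cube. Evaluating \eqref{eq:parabola} at $x=-6$ gives
\[
t=\frac{c-\rho}{c+\rho}=\frac{6a^2(6+3\eta)^3}{(c+\rho)^2}.
\]
Modulo cubes this is $6a^2\equiv96\equiv12$. At $\p^c$ the roles of $R$ and $-R$ are exchanged.
\end{proof}

Let $G/K$ be the generalized Jacobian of $F$ with modulus $(R)+(-R)$. It is an extension of $F$ by $\mathbb G_m$, normalized so that the divisor of a function $f$ has class $f(R)/f(-R)\in\mathbb G_m$. Via the Weil pairing, the extension
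\begin{equation}\label{eq:G}
0\to\mu_3\to G[3]\to F[3]\to0
\end{equation}
has class $\pm s$. So its connecting maps are, up to sign, cup product with $s$.

Let $\tilde\kappa\in H^1(K,G[3])$ be any lift of $\kappa$. We attach local invariants to it.
\begin{itemize}
\item For $v\nmid3$, both $\kappa$ and $s$ are trivial over $K_v^\ur$. So over that field \eqref{eq:G} splits, and $\tilde\kappa$ comes from a unique $m_v\in H^1(K_v^\ur,\mu_3)=\Z/3\Z$. Almost all $m_v$ are zero.
\item For $v\mid3$, we have $\kappa_v=0$ by Lemma \ref{lem:t}(b), and $F(K_v)[3]=0$. So $\tilde\kappa_v$ comes from a unique $t_v\in K_v^\times/K_v^{\times3}$.
\end{itemize}
Let $\chi$ be an id\`ele class character with values in $\Z/3\Z$ that cuts out $K_1$. Define
\[
h=\sum_{v\nmid3}m_v\,\chi(v)+\sum_{v\mid3}\chi_v(t_v).
\]
Two lifts of $\kappa$ differ by an element of $K^\times/K^{\times3}$. By Artin reciprocity, $h$ does not depend on the lift.

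\begin{lemma}\label{lem:hzero}
If $\kappa=\cor_{K_1/K}(z)$ with $z\in\Sel_1^\pm[3]$, for either sign, then $h=0$.
\end{lemma}

\begin{proof}
Both $z$ and $s$ lie in $\Sel_1^\pm[3]$, whose local conditions are isotropic. So $z\cup s\in\operatorname{Br}(K_1)[3]$ is locally trivial everywhere, hence zero. Thus $z$ lifts to a class $\tilde z\in H^1(K_1,G[3])$. We compute $h$ with $\tilde\kappa=\cor(\tilde z)$.

Let $v\nmid3$. If $v$ splits in $K_1$, then $\chi(v)=0$. Suppose that $v$ is inert. The class $z$ is unramified at $v$, because the component groups of $E$ are $2$-groups. So over $K_v^\ur$ the class $\tilde z$ comes from $H^1(K_v^\ur,\mu_3)=\Z/3\Z$, on which Frobenius acts trivially. Summing its three conjugates gives $m_v=0$.

Let $v\mid3$. By Proposition \ref{prop:local}(a), $\HH^\pm_{1,v}[3]$ is free over $\F_3[\Gal(K_1/K)]$. Since $\cor(z_v)=\kappa_v=0$, we can write $z_v=(\gamma-1)z'$ with $z'\in\HH^\pm_{1,v}[3]$. By isotropy $z'\cup s_v=0$, so $z'$ has a lift $\tilde z'$. The class $\tilde z_v-(\gamma-1)\tilde z'$ then comes from an element of $K_{1,v}^\times$, and $t_v$ is the norm of that element. Hence $\chi_v(t_v)=0$.
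\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} in case \textup{(b)}]
Take for $\tilde\kappa$ the Kummer class of the point $(P')-(O)$ of $G(K)$. Over a field where $P'=3P_1$ we have
\[
(P')-(O)=3\bigl((P_1)-(O)\bigr)+\operatorname{div}(f),
\]
so $\tilde\kappa$ restricts to the image of $t$. Complex conjugation acts on $\chi$ by $-1$. Hence Lemma \ref{lem:t} gives
\[
h=2\bigl(\chi(\q)+\chi_\p(12)\bigr).
\]

The element $\beta=39+\theta$ has norm $2^5\cdot3^4$ and generates $(\q^c)^5\p^4$. In $K_\p$ we have $\beta^c=38-\theta\equiv2^5\pmod9$. So $\beta/\beta^c=2^5\cdot3^4/(\beta^c)^2$ equals $6$ modulo cubes. Artin reciprocity for $\beta$ reads
\[
0=-5\chi(\q)+\chi_\p(\beta/\beta^c)=\chi(\q)+\chi_\p(6).
\]
Therefore $h=2\chi_\p(2)$. This is non-zero, because $K_1/K$ is ramified at $\p$ and $2$ generates $\Z_3^\times$ modulo cubes. Lemma \ref{lem:hzero} now gives \eqref{eq:goal}, so $Q^+\ne0$ and $Q^-\ne0$.
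\end{proof}

\end{document}
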